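\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\F}{{\mathbb F}}
\newcommand{\FFF}{\mathbb{F}_q^{3\times 3}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\T}{^{\sf T}}
\newcommand{\subspace}[1]{\langle{#1}\rangle}
\newcommand{\bra}[1]{^{[#1]}}

\begin{document}
\title{On Counting Certain MRD Codes via Plane Cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}
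\maketitle

{\bf Abstract:}
We give a short proof of Gluesing-Luerssen's exact formula for the proportion of $[3\times3;3]$-MRD codes over~$\F_q$,
and hence of the sparseness of these codes.
A linear map identifies the MRD codes containing a suitable pair of matrices with the plane cubics that pass through a given point
and have no rational points.
Such a cubic consists of three conjugate lines, and so it only remains to count lines through a point.
No parametrization or classification of semifields is used.

\section{Introduction}

MRD codes, introduced by Delsarte~\cite{Del78} and Gabidulin~\cite{Gab85}, are the linear spaces of matrices that meet the
Singleton bound for the rank metric.
How common they are among all spaces of the same dimension was investigated by Byrne/Ravagnani~\cite{BR20} and
Antrobus/Gluesing-Luerssen~\cite{AGL19}, who found upper bounds on their proportion.
Gluesing-Luerssen~\cite[Thm.~2.4]{GL20} then computed this proportion exactly for $3\times3$-matrices and rank distance~$3$.
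It is asymptotic to $1/(3q^3)$, and this was the first case in which MRD codes were shown to be sparse.

In this paper we reprove the exact formula.
We know of two earlier proofs, and both rest on Menichetti's work on $3$-dimensional semifields.
The one in~\cite{GL20} passes, by an orbit and stabilizer computation, to a set of normalized bases.
It then parametrizes this set by pairs of elements of~$\F_{q^3}$ following~\cite{Men73}, which takes long calculations with symmetric
functions, and finally determines the domain and the fibers of the parametrization.
The proof by Gruica et al.~\cite[Sec.~3]{GRSZ23} counts the codes that come from twisted fields, using results
of Biliotti et al.~\cite{BJJ99}, and needs the classification in~\cite{Men77} to know that there are no other codes.
Sparseness alone has meanwhile been established for almost all parameters by Gruica/Ravagnani~\cite[Thm.~5.9]{GR22} and again by
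Asgarli et al.~\cite{ADKL26}.
In our case their methods give the bound $O(q^{-1})$, but not the formula.

Our proof has two steps.
In Theorem~\ref{T-Cubics} (proven in Section~\ref{S-Linear}) we fix a matrix~$A$ without eigenvalues in~$\F_q$ and exploit that the
cubic form $\det(x\,|\,Ax\,|\,Zx)$ is \emph{linear} in the matrix~$Z$.
This gives a bijection between the spaces $\subspace{I,A,Z}$ and the plane cubics through an eigenvector of~$A$, under which
the MRD codes become the cubics without rational points.
In Theorem~\ref{T-Count} (proven in Section~\ref{S-Count}) we count these cubics and deduce the formula.
The matrices~$Z$ never have to be written down, and the argument is the same for all~$q$.
Apart from linear algebra and the basics of finite fields, it uses only three textbook facts on smooth cubics, which are stated in Section~\ref{S-Count}.
Section~\ref{S-Twisted}, which is not needed for the count, shows that the classification of $3$-dimensional semifields up to
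isotopy also follows from the bijection.

Several ingredients are known.
The cubic form, the observation that it vanishes at the eigenvectors, and its splitting into three lines all occur
in~\cite{Men73}; see the account in~\cite[Sec.~5]{GL20}, where the splitting is derived from the Hasse--Weil bound.
The splitting goes back to Dickson~\cite{Dick08} (see also Carlitz~\cite{Car57}), and we prove it with the aid of an argument
of Lang~\cite{La55}.
Theorem~\ref{T-Cubics} is an elementary relative of the classical correspondence between determinantal representations of a smooth
plane curve and line bundles on it; see Beauville~\cite[Prop.~3.1]{Bea00}.
What we add is the use of this linear bijection in place of the parametrization and the classification.

\section{Preliminaries and Statement of the Results}\label{S-Prelim}

Let~$q$ be any prime power.
We write $\subspace{\,\cdot\,}$ for the $\F_q$-span, $(u\,|\,v\,|\,w)$ for the matrix with columns $u,v,w$, and $e_1,e_2,e_3$ for the standard basis of~$\F_q^3$.

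\begin{defi}\label{D-MRD}
A \emph{$[3\times3;3]$-MRD code}, or \emph{MRD code} for short, is a $3$-dimensional subspace of~$\FFF$ whose nonzero elements are
all invertible.
Let~$T_q$ be the set of all $3$-dimensional subspaces of~$\FFF$ and $\hat{T}_q\subseteq T_q$ the set of MRD codes.
These codes are \emph{sparse} if their \emph{proportion} $|\hat{T}_q|/|T_q|$ tends to~$0$ as $q\rightarrow\infty$.
\end{defi}

Points and lines are taken in the projective plane over the algebraic closure~$\overline{\F}_q$.
If~$X$ is a scalar, vector, form, point or line, then its \emph{conjugate} $X\bra{i}$ arises by raising all coordinates or coefficients
to the power~$q^i$.
By normalizing one coordinate to~$1$ we see that a point or line satisfies $X\bra{i}=X$ iff it is defined over~$\F_{q^i}$.
It is called \emph{rational} if it is defined over~$\F_q$.

\begin{defi}\label{D-Cubic}
A \emph{cubic} is a nonzero form of degree~$3$ in $\F_q[x_1,x_2,x_3]$, taken up to a factor in~$\F_q^*$ and viewed as a plane curve.
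It may be singular or reducible.
A cubic or a line is \emph{pointless} if it contains no rational point.
\end{defi}

Let~$\cI$ be the set of monic irreducible polynomials of degree~$3$ in $\F_q[t]$.
Their roots partition $\F_{q^3}\setminus\F_q$ into triples, and so $|\cI|=(q^3-q)/3$.
For $f\in\cI$ let~$C_f$ be the companion matrix, that is, the matrix with characteristic polynomial~$f$ such that $C_fe_1=e_2$ and $C_fe_2=e_3$.
As in~\cite{GL20} we put
\begin{align*}
  \cD&=\{A\in\FFF\mid A\text{ has no eigenvalue in }\F_q\},\\
  \cS&=\{(I,C_f,Z)\mid f\in\cI,\ Z\in\FFF,\ Ze_1=e_3,\ \subspace{I,C_f,Z}\in\hat{T}_q\}.
\end{align*}
The characteristic polynomial~$\chi_A$ of a matrix $A\in\cD$ lies in~$\cI$.
Hence~$A$ has three distinct conjugate eigenvalues in~$\F_{q^3}$, and $\F_{q^3}^3$ has a basis of eigenvectors of the form
$v,\,v\bra{1},\,v\bra{2}$.
We fix such a~$v$ and denote the point it spans by~$P_A$.
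Thus $P_A,\,P_A\bra{1},\,P_A\bra{2}$ are not collinear.

The first theorem translates codes into curves.

\begin{theo}\label{T-Cubics}
Let $A\in\cD$. For a $3\times3$-matrix~$Z$ set
\[
   F_Z(x)=\det(x\,|\,Ax\,|\,Zx),\ \text{ where }x=(x_1,x_2,x_3)\T.
\]
Then $\subspace{I,A,Z}\longmapsto F_Z$ is a bijection from $\{\cC\in T_q\mid I,A\in\cC\}$ onto the set of cubics through~$P_A$.
The MRD codes correspond exactly to the pointless cubics.
\end{theo}

The second theorem contains the count. Parts~(b) and~(c) make up \cite[Thm.~2.4]{GL20}.

\begin{theo}\label{T-Count}\
\begin{enumerate}
\item For every $A\in\cD$ there are exactly $q^3-q^2-q-1$ MRD codes containing~$I$ and~$A$.
\item $|\cS|=\frac{1}{3}(q^3-q)(q^3-q^2-q-1)$.
\item $|\hat{T}_q|=\frac{1}{3}(q^3-q)^2(q^3-q^2)^2(q^3-q^2-q-1)$, and
      \[
        \frac{|\hat{T}_q|}{|T_q|}=\frac{(q-1)(q^3-1)(q^3-q)^3(q^3-q^2)^2(q^3-q^2-q-1)}{3(q^7-1)(q^9-1)(q^9-q)}.
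      \]
      In particular, $[3\times3;3]$-MRD codes are sparse.
\end{enumerate}
\end{theo}

Comparing~(b) with~(c) one also recovers the relation between~$|\cS|$ and the proportion given in \cite[Thm.~2.3]{GL20}.

\section{From Codes to Cubics: Proof of Theorem~\ref{T-Cubics}}\label{S-Linear}

We determine the kernel and the image of the map $Z\mapsto F_Z$ by diagonalizing~$A$.

\begin{lemma}\label{L-Linear}
Let $A\in\cD$.
The linear map $Z\mapsto F_Z$ on~$\FFF$ has kernel $\subspace{I,A}$.
Its image is the space of all forms of degree~$3$ over~$\F_q$ that vanish at~$P_A$.
\end{lemma}

\begin{proof}
We first let~$Z$ range over $\F_{q^3}^{3\times3}$.
Put $S=(v\,|\,v\bra{1}\,|\,v\bra{2})$, so that $S^{-1}AS=\mathrm{diag}(a_1,a_2,a_3)$ with distinct~$a_i$.
Substitute $x=Sy$ and write $S^{-1}ZSy=(u_1,u_2,u_3)\T$. Then
\[
  \frac{F_Z(Sy)}{\det S}=\det\begin{pmatrix}y_1&a_1y_1&u_1\\y_2&a_2y_2&u_2\\y_3&a_3y_3&u_3\end{pmatrix}
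  =(a_3-a_2)y_2y_3u_1+(a_1-a_3)y_1y_3u_2+(a_2-a_1)y_1y_2u_3.
\]
As~$Z$ varies, $(u_1,u_2,u_3)$ runs through all triples of linear forms in~$y$ over~$\F_{q^3}$.
Hence the right-hand side runs through the span of the seven monomials of degree~$3$ other than $y_1^3,\,y_2^3,\,y_3^3$.
This span consists of the forms vanishing at $y=e_1,e_2,e_3$.
So over~$\F_{q^3}$ our map has rank~$7$, and its image consists of the forms vanishing at $P_A,\,P_A\bra{1},\,P_A\bra{2}$.

With respect to the standard bases the map is given by a $10\times9$-matrix with entries in~$\F_q$.
Neither the rank of a matrix nor the solvability of a linear system changes under field extension.
Moreover, a form over~$\F_q$ that vanishes at~$P_A$ also vanishes at its conjugates.
Thus the image over~$\F_q$ is as stated, and the kernel has dimension $9-7=2$.
Since $F_I=F_A=0$, the kernel is $\subspace{I,A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Cubics}]
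The spaces in~$T_q$ that contain~$I$ and~$A$ correspond to the $1$-dimensional subspaces of $\FFF/\subspace{I,A}$.
By Lemma~\ref{L-Linear} these correspond, via $Z\mapsto F_Z$, to the cubics through~$P_A$.
Now let $\cC=\subspace{I,A,Z}\in T_q$ and $x\in\F_q^3\setminus0$.
Then $F_Z(x)=0$ iff $x,\,Ax,\,Zx$ are linearly dependent over~$\F_q$, that is, iff $Mx=0$ for some nonzero $M\in\cC$.
Hence~$F_Z$ is pointless iff all nonzero matrices in~$\cC$ are invertible.
\end{proof}

\section{Counting Pointless Cubics: Proof of Theorem~\ref{T-Count}}\label{S-Count}

We use the following standard facts about a cubic~$E$ that has no singular point over~$\overline{\F}_q$, and which is therefore an irreducible curve of genus~$1$.
All morphisms are over~$\overline{\F}_q$.
\begin{itemize}
\item[(E1)] With any of its points as zero,~$E$ is an abelian group in which addition and negation are morphisms
            \cite[Prop.~III.3.1 and Thm.~III.3.6]{Sil09}.
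\item[(E2)] A morphism $E\rightarrow E$ is constant or surjective \cite[Thm.~II.2.3]{Sil09}.
\item[(E3)] The Frobenius map $E\rightarrow E,\ Q\mapsto Q\bra{1}$, is a morphism of degree~$q$, and thus not an isomorphism
            \cite[Prop.~II.2.11]{Sil09}.
\end{itemize}

For a line~$L$ given by a linear form~$\ell$ over~$\F_{q^3}$, the product $\ell\,\ell\bra{1}\ell\bra{2}$ has coefficients in~$\F_q$.
We denote this cubic by~$\Delta(L)$.
The next lemma is classical~\cite{Dick08,Car57}.
We include a proof, in which the treatment of the smooth case is due to Lang~\cite{La55}.

\begin{lemma}\label{L-Dickson}
The pointless cubics are exactly the cubics~$\Delta(L)$, where~$L$ is a pointless line defined over~$\F_{q^3}$.
\end{lemma}

\begin{proof}
Conjugate lines contain the same rational points, so~$\Delta(L)$ is pointless iff~$L$ is.
It remains to show that a pointless cubic~$E$, with equation $F=0$, is of the form~$\Delta(L)$.

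Suppose~$E$ has no singular point.
By~(E1) the map $Q\mapsto Q\bra{1}-Q$ is a morphism $E\rightarrow E$.
If it were constant, the Frobenius map would be a translation and thus an isomorphism, contrary to~(E3).
By~(E2) it therefore takes the value zero.
This gives a point $Q=Q\bra{1}$ on~$E$, a contradiction.

So~$E$ has a singular point~$Q$, and $Q\bra{1}\neq Q$ is singular as well.
The restriction of~$F$ to the line~$L$ joining them is a binary cubic form with two distinct double zeros, hence it is zero.
Thus~$L$ and all its conjugates are components of~$E$, and there are at most three of them.
If there were only one, then~$L$ would be rational and contain rational points.
If there were two, their intersection point would be rational.
Hence there are three, which means that~$L$ is defined over~$\F_{q^3}$ and $E=\Delta(L)$.
\end{proof}

\begin{prop}\label{P-Count}
Let~$P$ be a point defined over~$\F_{q^3}$ such that $P,\,P\bra{1},\,P\bra{2}$ are not collinear.
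Then exactly $q^3-q^2-q-1$ pointless cubics pass through~$P$.
\end{prop}

\begin{proof}
Let~$\cL$ be the set of pointless lines through~$P$ that are defined over~$\F_{q^3}$.
Since $\Delta(L)=\Delta(L')$ iff~$L$ and~$L'$ are conjugate, Lemma~\ref{L-Dickson} shows that the cubics in question are the~$\Delta(L)$
with $L\in\cL$.

There are $q^3+1$ lines through~$P$ defined over~$\F_{q^3}$, and each of the $q^2+q+1$ rational points lies on exactly one of them.
None of these lines contains two rational points, for it would then be rational and contain $P,\,P\bra{1},\,P\bra{2}$.
Hence
\[
   |\cL|=(q^3+1)-(q^2+q+1)=q^3-q^2-q.
\]
Suppose two distinct lines $L,L'\in\cL$ are conjugate.
After interchanging them if necessary, we have $L'=L\bra{1}$.
Then~$L'$ is the line through~$P$ and~$P\bra{1}$, and~$L$ is the line through~$P\bra{2}$ and~$P$.
Conversely, these two lines are distinct and conjugate.
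They belong to~$\cL$, because a rational point on one of them would lie on both and thus equal~$P$.
So exactly one pair of lines in~$\cL$ gives the same cubic, and the number of cubics is $|\cL|-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Count}]
Put $\nu=q^3-q^2-q-1$.

(a) Combine Theorem~\ref{T-Cubics} with Proposition~\ref{P-Count} for $P=P_A$.

(b) On an MRD code the linear map $M\mapsto Me_1$ is injective and hence a bijection onto~$\F_q^3$.
So each of the~$\nu$ MRD codes containing~$I$ and~$C_f$ contains exactly one~$Z$ with $Ze_1=e_3$.
The matrices $I,\,C_f,\,Z$ span the code because their first columns are $e_1,\,e_2,\,e_3$.
Thus $|\cS|=|\cI|\,\nu$.

(c) For $A\in\cD$ the matrix $S=(e_1\,|\,Ae_1\,|\,A^2e_1)$ is invertible since~$\chi_A$ is irreducible.
The map $A\mapsto(S,\chi_A)$ is a bijection from~$\cD$ onto $\{S\in\GL_3(q)\mid Se_1=e_1\}\times\cI$, with inverse
$(S,f)\mapsto SC_fS^{-1}$. Hence
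\[
   |\cD|=\tfrac{1}{3}(q^3-q)^2(q^3-q^2).
\]
Now count the triples $(B,B',\cC)$, where~$\cC$ is an MRD code and $B,B'\in\cC$ are linearly independent.
The assignment $(B,B',\cC)\mapsto(B,\,B^{-1}B',\,B^{-1}\cC)$ maps them bijectively onto the triples $(B,A,\cC')$, where
$B\in\GL_3(q)$, $A\in\cD$, and~$\cC'$ is an MRD code containing~$I$ and~$A$.
By~(a) we obtain
\[
   (q^3-1)(q^3-q)\,|\hat{T}_q|=|\GL_3(q)|\,|\cD|\,\nu .
\]
As $|\GL_3(q)|=(q^3-1)(q^3-q)(q^3-q^2)$, this yields $|\hat{T}_q|=(q^3-q^2)|\cD|\,\nu$, which is the stated number.
Division by
\[
   |T_q|=\prod_{i=0}^2\frac{q^9-q^i}{q^3-q^i}=\frac{(q^9-1)(q^9-q)(q^7-1)}{(q^3-1)(q^3-q)(q-1)}
\]
gives the stated proportion.
Its numerator has degree~$22$ in~$q$ and its denominator degree~$25$, so it tends to~$0$.
\end{proof}

\section{Relation to Twisted Fields}\label{S-Twisted}

The proof of Theorem~\ref{T-Count} is complete.
As a supplement we derive Menichetti's theorem~\cite{Men77} that every $3$-dimensional division algebra over~$\F_q$ is isotopic to a
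field or to one of Albert's generalized twisted fields~\cite{Al61}.
The left multiplications of such an algebra form an MRD code, and in terms of codes the theorem reads as follows.
Here $N(c)=c\,c\bra{1}c\bra{2}$, and the field corresponds to $c=0$.

\begin{cor}[\cite{Men77}]\label{C-Twisted}
Let~$\cC$ be an MRD code.
Then there exist $R\in\GL_3(q)$, an element $c\in\F_{q^3}$ with $N(c)\neq-1$, and an $\F_q$-linear identification of~$\F_q^3$ with~$\F_{q^3}$ such that
\[
   \cC=R\,\cG,\ \text{ where }\ \cG=\{M_u\mid u\in\F_{q^3}\}\ \text{ and }\ M_u(\xi)=u\xi+c\,u\bra{2}\xi\bra{1}.
\]
\end{cor}

\begin{proof}
To any MRD code $\subspace{B_1,B_2,B_3}$ we attach the cubic $\det(B_1x\,|\,B_2x\,|\,B_3x)$.
It does not depend on the basis, and it does not change when the code is multiplied on the left by an invertible matrix.
We may assume $\cC=\subspace{I,A,Z}$, where necessarily $A\in\cD$.
By Theorem~\ref{T-Cubics} and Lemma~\ref{L-Dickson} the cubic of~$\cC$ is $\ell\,\ell\bra{1}\ell\bra{2}$ for a linear form~$\ell$
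that maps~$\F_q^3$ bijectively onto~$\F_{q^3}$.
This is our identification.

The Moore matrix $(b_j\bra{i})$ of any $\F_q$-basis $b_1,b_2,b_3$ of~$\F_{q^3}$ is invertible.
Hence we may use $y_i=\ell\bra{i}(x)$, $i=0,1,2$, as coordinates on~$\F_{q^3}^3$.
In these coordinates the cubic is $y_0y_1y_2$, and conjugation sends $(y_0,y_1,y_2)$ to $(y_2^q,y_0^q,y_1^q)$.
Since~$P_A$ lies on the cubic, one of its conjugates is spanned by a vector $w=(c,1,0)\T$ with $c\in\F_{q^3}$.
The three conjugates of~$w$ are linearly independent and have determinant $N(c)+1$, so $N(c)\neq-1$.

Define~$\cG$ with this~$c$. The $\F_{q^3}$-linear extension of~$M_u$ is
\[
   M_uy=\begin{pmatrix}y_0&0&c\,y_1\\ c\bra{1}y_2&y_1&0\\ 0&c\bra{2}y_0&y_2\end{pmatrix}
        \begin{pmatrix}u\\u\bra{1}\\u\bra{2}\end{pmatrix},
\]
and the square matrix has determinant $(N(c)+1)y_0y_1y_2$.
Letting~$u$ run through a basis of~$\F_{q^3}$, we see that~$\cG$ is an MRD code with the same cubic as~$\cC$.

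If~$u$ has trace zero, then $M_uw=u\bra{1}(-c,\,1,\,c\,c\bra{2})\T$.
Choose $\F_q$-independent elements $u,u'$ of trace zero.
Then~$w$ is an eigenvector of $A'=M_u^{-1}M_{u'}$.
The eigenvalue of~$A$ at~$w$ generates~$\F_{q^3}$, so $A'w=g(A)w$ for some $g\in\F_q[t]$.
The same identity holds for the conjugates of~$w$, and thus $A'=g(A)$.
Now $\subspace{I,A'}$ and $\subspace{I,A}$ are hyperplanes in the field~$\F_q[A]$, and every such hyperplane is a multiple of the kernel of the trace.
Therefore $B\subspace{I,A'}=\subspace{I,A}$ for some nonzero $B\in\F_q[A]$.
With $R=BM_u^{-1}$, the code~$R\,\cG$ contains~$I$ and~$A$ and has the same cubic as~$\cC$.
By Theorem~\ref{T-Cubics} the two codes are equal.
\end{proof}

\section*{Outlook}
Part of the argument works for $n\times n$-matrices.
For a basis $A_1,\ldots,A_{n-1},Z$ of a space of matrices, the form $\det(A_1x\,|\,\cdots\,|\,A_{n-1}x\,|\,Zx)$ is linear in~$Z$,
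and it has no rational zero $x\neq0$ iff all nonzero matrices in the space are invertible.
Beyond this, our proof depends on $n=3$ in two essential ways.
Only one fixed matrix other than the identity had to be diagonalized, and the pointless forms were completely known by Lemma~\ref{L-Dickson}.
We have no substitute for either step when $n=4$.

\medskip
\noindent\textbf{Open Problem:}
Given a $3$-dimensional subspace of $\F_q^{4\times4}$ whose nonzero elements are invertible, how many $4$-dimensional subspaces with the same property contain it?

\begin{thebibliography}{99}

\bibitem{Al61}
A.~A. Albert.
Generalized twisted fields.
\emph{Pacific J. Math.}, 11:1--8, 1961.

\bibitem{AGL19}
J.~Antrobus and H.~Gluesing-Luerssen.
Maximal Ferrers diagram codes: Constructions and genericity considerations.
\emph{IEEE Trans. Inform. Theory}, 65:6204--6223, 2019.

\bibitem{ADKL26}
S.~Asgarli, L.~Duan, N.~Kaplan, and K.-W. Lai.
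A geometric approach to the density of rank-metric codes.
Preprint, arXiv:2609.21189, 2026.

\bibitem{Bea00}
A.~Beauville.
Determinantal hypersurfaces.
\emph{Michigan Math. J.}, 48:39--64, 2000.

\bibitem{BJJ99}
M.~Biliotti, V.~Jha, and N.~L. Johnson.
The collineation groups of generalized twisted field planes.
\emph{Geom. Dedicata}, 76:97--126, 1999.

\bibitem{BR20}
E.~Byrne and A.~Ravagnani.
Partition-balanced families of codes and asymptotic enumeration in coding theory.
\emph{J. Combin. Theory Ser. A}, 171:105169, 2020.

\bibitem{Car57}
L.~Carlitz.
A theorem of Dickson on nonvanishing cubic forms in a finite field.
\emph{Proc. Amer. Math. Soc.}, 8:975--977, 1957.

\bibitem{Del78}
P.~Delsarte.
Bilinear forms over a finite field, with applications to coding theory.
\emph{J. Combin. Theory Ser. A}, 25:226--241, 1978.

\bibitem{Dick08}
L.~E. Dickson.
On triple algebras and ternary cubic forms.
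\emph{Bull. Amer. Math. Soc.}, 14:160--169, 1908.

\bibitem{Gab85}
E.~M. Gabidulin.
Theory of codes with maximum rank distance.
\emph{Probl. Inf. Transm.}, 21:1--12, 1985.

\bibitem{GL20}
H.~Gluesing-Luerssen.
On the sparseness of certain linear MRD codes.
\emph{Linear Algebra Appl.}, 596:145--168, 2020.
Preprint version: On the sparseness of certain MRD codes, arXiv:1906.11691.

\bibitem{GR22}
A.~Gruica and A.~Ravagnani.
Common complements of linear subspaces and the sparseness of MRD codes.
\emph{SIAM J. Appl. Algebra Geom.}, 6:79--110, 2022. arXiv:2011.02993.

\bibitem{GRSZ23}
A.~Gruica, A.~Ravagnani, J.~Sheekey, and F.~Zullo.
Rank-metric codes, semifields, and the average critical problem.
\emph{SIAM J. Discrete Math.}, 37:1079--1117, 2023. arXiv:2201.07193.

\bibitem{La55}
S.~Lang.
Abelian varieties over finite fields.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 41:174--176, 1955.

\bibitem{Men73}
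G.~Menichetti.
Algebre tridimensionali su un campo di Galois.
\emph{Ann. Mat. Pura Appl.}, 97:283--301, 1973.

\bibitem{Men77}
G.~Menichetti.
On a Kaplansky conjecture concerning three-dimensional division algebras over a finite field.
\emph{J. Algebra}, 47:400--410, 1977.

\bibitem{Sil09}
J.~H. Silverman.
\emph{The Arithmetic of Elliptic Curves}.
Springer, 2nd edition, 2009.

\end{thebibliography}

\end{document}
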